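\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
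\newcommand{\U}{\mathcal{U}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}
\title{Automorphisms of affine $\W$-algebras at non-critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group of the universal affine $\W$-algebra $\W^k(\g,f)$ for every simple Lie algebra $\g$, every nilpotent element $f$, and every non-critical level $k$. As an application, we find the automorphism groups of the higher rank triplet algebras of Feigin and Tipunin.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$ and lacing number $r$, and let $\Gamma$ be the symmetry group of its Dynkin diagram. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, and let $\W^k(\g,f)$ be the universal affine $\W$-algebra of level $k$, graded by conformal weight \cite{KRW,KW}. The purpose of this paper is to find the group $\Aut(\W^k(\g,f))$ of automorphisms of this graded vertex algebra. This group determines which orbifolds and twisted modules the algebra has. It contains the group $A_f$ of automorphisms of $\g$ fixing $e$, $h$ and $f$. We prove that
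\[
\Aut(\W^k(\g,f))=A_f\qquad\text{for all } k\ne -h^\vee,
\]
with exactly six exceptions. In the exceptional cases $f$ is principal, $\g$ has type $B_2$, $G_2$ or $F_4$, and $r(k+h^\vee)^2=1$; the automorphism group then has order two and is generated by Feigin--Frenkel duality (Theorem \ref{main}).

In particular, the automorphism group of a principal $\W$-algebra of simply laced type is $\Gamma$ at every non-critical level. Honecker \cite{Ho} checked this for generic central charge in types $A_n$, $n\le 4$, and predicted it in types $A_n$, $D_n$ ($n>4$) and $E_6$. Linshaw \cite{Lin} determined the automorphisms of the two-parameter algebra $\W_\infty$, which interpolates the principal $\W$-algebras of type $A$. These results are obtained from operator product expansions, which are not known explicitly for a general pair $(\g,f)$. We are not aware of an earlier result valid for all $(\g,f)$, even at generic level.

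We apply our theorem to the logarithmic vertex algebras $\F_p(\g)$ of Feigin and Tipunin \cite{FT}, where $\g$ is simply laced. We show that $\Aut(\F_p(\g))\cong\Aut(\g)$ whenever $p\ge \max(2,h^\vee-1)$ (Theorem \ref{FT}). For $\g=\mathfrak{sl}_2$ this is the theorem of Adamovi\'c, Lin and Milas \cite{ALM} on the triplet algebra.

An automorphism of $\W^k(\g,f)$ acts on the associated variety, which is the Slodowy slice $S$ at $f$. The main difficulty is that this action might forget a great deal. For instance, if $f$ is principal then $S$ has zero Poisson bracket, and nothing visibly prevents one from adding to the generators terms involving derivatives. Our tool is a second bracket, which lives on the Poisson center of the algebra of functions on the arc space of $S$. It is $k+h^\vee$ times the bracket of hydrodynamic type attached to the flat metric on the orbit space of the Weyl group. We show that the degeneration of this metric along the discriminant leaves no room for such terms. This argument needs no assumption on the level other than $k\ne -h^\vee$.

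Some restrictions should be pointed out. The theorem is false at the critical level, where the principal $\W$-algebra is commutative. Our methods do not apply to the simple quotients of $\W$-algebras. The bound on $p$ in Theorem \ref{FT} comes from the structure theorems of Sugimoto \cite{Su1,Su2} on which we rely, and we expect that it can be removed.

Here is the plan of the paper. Section \ref{prel} collects the facts about slices and $\W$-algebras that we need. In Section \ref{sec} we introduce the second bracket and find its symmetries. Section \ref{slices} describes the isomorphisms between Slodowy slices which commute with the adjoint quotient map. In Section \ref{aut} we combine these results to classify the automorphisms of $\W^k(\g,f)$, and then those of $\F_p(\g)$.

\section{Preliminaries and auxiliary results}\label{prel}

Let $G$ be the adjoint group of $\g$, let $T\subset G$ be a maximal torus with Lie algebra $\h$, and let $W$ be the Weyl group. We identify $\g$ and $\h$ with their duals by the invariant form for which long roots have square $2$; short roots then have square $2/r$. We write $\cc=\h/W$, and $\chi:\g\to\cc$ for the adjoint quotient map.

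\subsection{Slodowy slices}\label{slo}

Fix a triple $(e,h,f)$; the zero triple is allowed. Let $\g=\bigoplus_{j\in\frac12\ZZ}\g_j$ be the eigenspace decomposition for $\operatorname{ad}(h/2)$. Let $\gamma:\CC^\times\to G$ be the cocharacter acting on $\g_j$ by $t^{2j}$, and put $N=\exp(\g_{>0})$. The Slodowy slice is $S=f+\g^e$. The action $t\cdot x=t^2\gamma(t)x$ contracts $S$ to $f$ as $t\to0$. A function of degree $2\Delta$ for this action is said to have \emph{weight} $\Delta$. Thus $\CC[S]$ is a polynomial ring on generators of weight $\ge1$.

We will use the following facts from \cite{GG}. The action map $G\times S\to\g$ is smooth, and the action map
\begin{equation}\label{GG}
N\times S\to f+\g_{\ge-1/2}
\end{equation}
is an isomorphism. The slice has a Poisson bracket of weight $-1$. Its symplectic leaves are the components of the intersections of $S$ with the adjoint orbits, equipped with the restrictions of the Kirillov--Kostant forms.

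Let $S^\circ\subset S$ be the set of regular elements. The irregular locus has codimension $3$ in $\g$, so $S\setminus S^\circ$ has codimension at least $3$ in $S$. By Kostant's criterion, $S^\circ$ is the set where $\chi|_S$ is smooth.

The next lemma is a version for slices of a theorem of Dixmier \cite{Di}.

\begin{lemma}\label{tangent}
A homogeneous derivation of $\CC[S]$ of negative weight which annihilates $\CC[\cc]$ is zero.
\end{lemma}

\begin{proof}
The fibers of $S^\circ\to\cc$ are unions of symplectic leaves. So the Poisson bivector gives an exact sequence
\[
0\to\chi^*\Omega_\cc\to\Omega_{S^\circ}\to T_{S^\circ/\cc}\to0 .
\]
The first term is a trivial bundle, and $H^1(S^\circ,\mathcal O)=0$ by the codimension bound. Hence a derivation annihilating $\CC[\cc]$ has the form $\sum_a\theta_a\{x_a,\cdot\}$, where the $x_a$ are homogeneous coordinates on $S$ and $\theta_a\in\CC[S^\circ]=\CC[S]$. All homogeneous components of this expression have non-negative weight.
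\end{proof}

\subsection{The Grothendieck resolution of a slice}\label{groth}

Let $\tS$ be the variety of pairs $(x,\bb)$, where $\bb$ is a Borel subalgebra and $x\in S\cap\bb$. The natural map $\nu:\tS\to\h$ is smooth and topologically trivial, and the inclusion of the Springer fiber $\mathcal B_f$ in $\tS$ is a homotopy equivalence, see \cite{Sl,LNS}. The projective variety $\mathcal B_f$ is connected, and is a point only for principal $f$. Its integral cohomology is torsion free and lies in even degrees \cite{DLP}.

The preimage of $S^\circ$ in $\tS$ is $\tS^\circ=S^\circ\times_\cc\h$, and its complement has codimension at least $2$. Hence $\tS$ and $\tS^\circ$ have the same $H^1$ and $H^2$. We denote by $\mathcal T$ the pullback to $\tS^\circ$ of the standard $T$-torsor on the flag variety. The first Chern classes of the associated line bundles give a linear map
\[
c:\h=\h^*\to H^2(\tS^\circ,\CC),
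\]
which sends the root lattice to integral classes. For regular $\lambda\in\h$ the fiber $\nu^{-1}(\lambda)$ is $S\cap G\lambda$. The class of its symplectic form is the restriction of $c(\lambda)$, up to a universal nonzero factor, since this is so on the orbit $G\lambda$ itself.

Given a second triple $(e',h',f')$, we mark the corresponding objects by a prime.

\begin{lemma}\label{top}
\begin{enumerate}
\item[(i)] Every invertible function on $\tS^\circ$ is constant, and a line bundle on $\tS^\circ$ is determined by its Chern class in $H^2(\tS^\circ,\CC)$.
\item[(ii)] For every root $\alpha$, the variety $D_\alpha=\{(x,\lambda)\in\tS^\circ:\alpha(\lambda)=0\}$ is nonempty and irreducible.
\item[(iii)] Let $\phi:S\to S'$ be a Poisson isomorphism, and suppose that $\chi\phi=\sigma\chi$ for some $\sigma\in GL(\h)$ normalizing $W$. Then $\widetilde\phi=(\phi,\sigma)$ is an isomorphism $\tS^\circ\to\tS'^\circ$, and $\widetilde\phi^*c'(\sigma\lambda)=c(\lambda)$ for all $\lambda\in\h$.
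\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a smooth connected variety with $H^1(-,\ZZ)=0$ the units are constant and the integral Chern class map is injective. In our case $H^2(-,\ZZ)$ has no torsion.

(ii) The variety $\nu^{-1}(\ker\alpha)$ is smooth and connected. It is a divisor in $\tS$, so it meets $\tS^\circ$.

(iii) The map $\phi$ preserves the smooth locus of $\chi$, which gives the first claim. For regular $\lambda$, the map $\widetilde\phi$ identifies $\nu^{-1}(\lambda)$ with $\nu'^{-1}(\sigma\lambda)$ as symplectic varieties. Since restriction to a fiber of $\nu$ is an isomorphism on $H^2$, the formula holds for regular $\lambda$. It holds for all $\lambda$ by linearity.
\end{proof}

\subsection{Regular centralizers}\label{cent}

Let $x\in\g$ be regular, and let $\lambda\in\h$ have the same image in $\cc$. The pair $(x,\lambda)$ determines a Borel subalgebra containing $x$, and the centralizer $G_x$ lies in the corresponding Borel subgroup. This gives a homomorphism $j_\lambda:G_x\to T$. The groups $G_x$ form a smooth commutative group scheme $I$ over the regular locus of $\g$. We need the following description of $I$.

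\begin{theorem}[{\cite{DG}; \cite[Proposition 2.4.7]{Ng}}]\label{DG}
Let $Y$ be a scheme over the regular locus of $\g$. The maps $j_\lambda$ identify $I(Y)$ with the group of $W$-equivariant morphisms $\tau:Y\times_\cc\h\to T$ such that, for every root $\alpha$, the function $\alpha\circ\tau$ equals $1$ at the points $(y,\lambda)$ with $\alpha(\lambda)=0$.
\end{theorem}

\subsection{The Li filtration}

Let $V$ be a vertex algebra with translation operator $\partial$. Following \cite{Li}, let $F^nV$ be the span of the vectors $a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\mathbf 1$ with $n_i\ge0$ and $\sum n_i\ge n$; in particular $F^nV=V$ for $n\le0$. Then $\partial F^n\subset F^{n+1}$, and
\[
(F^m)_{(j)}F^n\subset F^{m+n-j-1}\quad(j<0),\qquad (F^m)_{(j)}F^n\subset F^{m+n-j}\quad(j\ge0).
\]
Extend the filtration to $V[\lambda]$ by giving $\lambda$ degree $1$. The second inclusion then says that the $\lambda$-bracket preserves the filtration. So $\gr V$ is a commutative differential algebra with a Poisson $\lambda$-bracket, which we denote by $\{\cdot{}_\lambda\cdot\}_0$.

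We call the grading of $\gr V$ the \emph{degree}, to distinguish it from the weight. The part of degree zero is Zhu's Poisson algebra $R_V=V/F^1V$. The image of $v\in V$ in $R_V$ is denoted by $\bar v$.

For an affine space $Y$, let $\CC[JY]$ be the algebra of differential polynomials in the coordinates of $Y$, that is, the algebra of functions on its arc space. It is graded by the number of derivatives.

\subsection{Affine $\W$-algebras}\label{Walg}

Let $\W=\W^k(\g,f)$ and $\kappa=k+h^\vee$. \emph{We assume throughout that $\kappa\ne0$.} The algebra $\W$ is graded by weights in $\frac12\ZZ_{\ge0}$, with finite dimensional homogeneous components. By an automorphism we always mean one which preserves the weights. We use the following known facts.

\begin{enumerate}
\item[(W1)] One has $R_\W=\CC[S]$ as graded Poisson algebras, and $\gr\W=\CC[JS]$, see \cite{KW,DK,Ar}.
\item[(W2)] The center of $\gr\W$ for the bracket $\{\cdot{}_\lambda\cdot\}_0$ is $\Z:=\CC[J\cc]$, see \cite{AM,RT}.
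\item[(W3)] Let $\pi$ be the Heisenberg vertex algebra generated by $\h$, with $[b{}_\lambda b']=\kappa(b,b')\lambda$. There are a $\beta\gamma$-system $\mathcal M$ and a homomorphism $\mu:\W\to\pi\otimes\mathcal M$ such that the induced map $R_\W\to\CC[\h]\otimes R_{\mathcal M}$ sends each $u\in\CC[\cc]$ to $u|_\h\otimes1$.
\end{enumerate}

The map $\mu$ in (W3) is the Miura map of \cite{KW}, followed by the Wakimoto realization \cite{Fr} of the affine vertex algebra of $\g_0$; see \cite{Ge}. On Zhu's Poisson algebras, the first map restricts $N$-invariant functions from $f+\g_{\ge-1/2}$ to $f+\g_{-1/2}+\g_0$. The second is the pullback along the moment map of the family of twisted cotangent bundles of the big cell in the flag variety of $\g_0$. The formula in (W3) follows, because the value of an invariant polynomial at an element of a parabolic subalgebra depends only on its Levi component.

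The BRST complex defining $\W$ is constructed canonically from the triple. Hence the group $A_f$ acts on $\W$, fixing the conformal vector and inducing the natural action on $S$. The latter action is faithful, since $\g$ is generated from $\g^e$ by $\operatorname{ad}f$. Thus $A_f\subset\Aut(\W)$. For principal $f$ one has $A_f\cong\Gamma$.

By (W1) and (W2), any $\phi\in\Aut(\W)$ induces a $\CC^\times$-equivariant Poisson automorphism $\phi_S$ of $S$, and $\phi_S$ descends to an automorphism $\phi_\cc$ of $\cc$.

\section{The secondary bracket and its symmetries}\label{sec}

\subsection{The secondary bracket of a vertex algebra}

The following construction is modeled on Hayashi's definition \cite{Ha} of the Poisson bracket on the center at the critical level.

Let $V$ be a vertex algebra and let $Z(V)$ be the center of $\gr V$ for $\{\cdot{}_\lambda\cdot\}_0$. If $a\in F^m$ represents a central element of degree $m$, then $[a{}_\lambda F^n]$ and $[F^n{}_\lambda a]$ lie in $F^{m+n+1}V[\lambda]$ for all $n$.

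\begin{definition}
Let $z,z'\in Z(V)$ have degrees $m,n$, and let $a\in F^m$, $a'\in F^n$ represent them. The \emph{secondary bracket} $\{z{}_\lambda z'\}_1$ is the image of $[a{}_\lambda a']$ in $\gr^{m+n+1}V[\lambda]$.
\end{definition}

\begin{lemma}\label{secondary}
\begin{enumerate}
\item[(i)] The secondary bracket is well defined and takes values in $Z(V)[\lambda]$.
\item[(ii)] If a homomorphism $V\to V'$ maps $z,z'$ into $Z(V')$, then it preserves their secondary bracket.
\item[(iii)] Let $D$ be a derivation of $V$ with $DV\subset F^m$. Then $DF^n\subset F^{n+m}$ for all $n$. The induced operator $X$ of degree $m$ on $\gr V$ is a derivation commuting with $\partial$. It preserves $Z(V)$ and is a derivation of the secondary bracket.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Changing $a$ by an element of $F^{m+1}$ changes $[a{}_\lambda a']$ by an element of $F^{m+n+2}V[\lambda]$, since $z'$ is central. The same applies to $a'$. For $x\in F^l$, both terms on the right of the Jacobi identity
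\[
[x{}_\eta[a{}_\lambda a']]=[[x{}_\eta a]_{\lambda+\eta}a']+[a{}_\lambda[x{}_\eta a']]
\]
lie in $F^{l+m+n+2}V[\lambda,\eta]$. So the coefficients of $\{z{}_\lambda z'\}_1$ are central.

(ii) This is immediate from (i).

(iii) The inclusion follows from the definition of $F^n$ and the Leibniz rule. Passing to $\gr V$, we see that $X$ is a derivation of the product and of $\{\cdot{}_\lambda\cdot\}_0$, so it preserves the center. If $a$ represents $z$, then $Da$ represents $Xz$. It remains to apply $D$ to $[a{}_\lambda a']$.
\end{proof}

\subsection{The secondary bracket of a $\W$-algebra}

Let $b_1,\dots,b_n$ be orthonormal coordinates on $\h$, and put $\HH=\CC[J\h]$. The variable $b_i^{(s)}=\partial^sb_i$ has degree $s$ and weight $s+1$. Equip $\HH$ with the $\lambda$-bracket
\begin{equation}\label{heis}
\{P{}_\lambda P'\}=\kappa\sum_{i,s,t}\frac{\partial P'}{\partial b_i^{(t)}}(\lambda+\partial)^{t+1}(-\lambda-\partial)^s\frac{\partial P}{\partial b_i^{(s)}},
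\end{equation}
so that $\{b_i{}_\lambda b_j\}=\kappa\delta_{ij}\lambda$. We regard $\Z$ as the differential subalgebra of $\HH$ generated by basic invariants $u_1,\dots,u_n\in\CC[\h]^W$.

\begin{proposition}\label{hydro}
The secondary bracket on $\Z=Z(\W)$ is the restriction of \eqref{heis}.
\end{proposition}

\begin{proof}
We have $\gr\pi=\HH$. By Wick's theorem, a single contraction in the $\lambda$-bracket of $\pi$ raises the degree by one, and a multiple contraction raises it by at least three. Hence $\HH$ is central in $\gr(\pi\otimes\mathcal M)$, and its secondary bracket is \eqref{heis}. By (W3), the map $\gr\mu$ restricts to the inclusion $\Z\subset\HH$. Now use Lemma \ref{secondary}(i) and (ii).
\end{proof}

In particular, for $u,v\in\CC[\cc]$ the coefficient of $\lambda$ in $\{u{}_\lambda v\}_1$ is $\kappa(\nabla u,\nabla v)$. So the secondary bracket is the bracket of hydrodynamic type attached to the flat metric on the orbit space $\cc$, cf.\ \cite{Du}.

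\subsection{Symmetries of degree zero}

A symmetry of the Coxeter graph of $W$ defines an isometry of $\h$ which permutes the unit vectors $\alpha/|\alpha|$, where $\alpha$ runs over the simple roots. All these symmetries belong to $\Gamma$, apart from one in each of the types $B_2$, $G_2$, $F_4$. We call this isometry the \emph{flip}. It exchanges the lines spanned by long roots with those spanned by short roots.

\begin{proposition}\label{isom}
For any $\phi\in\Aut(\W)$, the automorphism $\phi_\cc$ is induced by an element of $\Gamma$ or by the flip.
\end{proposition}

\begin{proof}
By Proposition \ref{hydro}, and since $\kappa\ne0$, the map $\phi_\cc$ preserves the pairing $(\nabla u,\nabla v)$. This pairing defines a holomorphic metric on the complement of the discriminant in $\cc$, for which $\chi:\h\to\cc$ is a local isometry. So $\phi_\cc$ lifts locally to an isometry between open subsets of $\h$. Such an isometry is the restriction of an affine isometry $\sigma$, and then $\chi\sigma=\phi_\cc\chi$ on all of $\h$.

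Since $\phi_\cc(0)=0$ and $\chi^{-1}(0)\cap\h=\{0\}$, the map $\sigma$ is linear. It normalizes $W$, because it maps $W$-orbits to $W$-orbits. Hence it permutes the reflections in $W$, and therefore the unit vectors along the roots. After multiplication by an element of $W$ it preserves the dominant chamber, and so it comes from a symmetry of the Coxeter graph.
\end{proof}

\subsection{Symmetries of positive degree}

Away from the discriminant the bracket \eqref{heis} has many infinitesimal symmetries, which are essentially the Hamiltonian ones \cite{Get}. The next result shows that none of those of weight zero and positive degree is regular on $\cc$.

Let $\Theta$ be the product of the positive roots, viewed as an element of $\CC[\h]$, and put $\A=\HH[\Theta^{-1}]$. Formula \eqref{heis} defines a bracket on $\A$. We write $\delta/\delta b_i=\sum_s(-\partial)^s\partial/\partial b_i^{(s)}$ for the variational derivative. The following lemma is standard.

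\begin{lemma}\label{exact}
Let $P\in\A$ have degree $m\ge1$, and suppose that $\delta P/\delta b_i=0$ for all $i$. If $m\ge2$, then $P\in\partial\A$. If $m=1$, then $P=\sum_iP_i(b)\,\partial b_i$, where the form $\sum_iP_i\,db_i$ is closed.
\end{lemma}

\begin{proof}
Let $s\ge1$ be the highest order of a derivative occurring in $P$. The coefficient of $b_j^{(2s)}$ in $\delta P/\delta b_i$ shows that $P=\sum_iP_ib_i^{(s)}+P_0$, where $P_i$ and $P_0$ have order less than $s$. The coefficient of $b_j^{(2s-1)}$ then shows that $\partial P_i/\partial b_j^{(s-1)}=\partial P_j/\partial b_i^{(s-1)}$.

If $s\ge2$, the $P_i$ are polynomial in the variables $b_j^{(s-1)}$. So $P_i=\partial\xi/\partial b_i^{(s-1)}$ for some $\xi\in\A$ of degree $m-1$ and order less than $s$, and $P-\partial\xi$ has lower order than $P$. Repeating this step, we reach either zero or the case $s=1$. In the latter case $P$ has degree $1$ and the stated form.
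\end{proof}

\begin{theorem}\label{rigid}
Let $X$ be a derivation of $\Z$ of weight $0$ and degree $m\ge1$. Suppose that $X$ commutes with $\partial$ and is a derivation of the bracket \eqref{heis}. Then $X=0$.
\end{theorem}

\begin{proof}
The matrix $\mathsf J=(\partial u_i/\partial b_j)$ has determinant proportional to $\Theta$. Define $X_j\in\A$ by the equations $X(u_i)=\sum_j\mathsf J_{ij}X_j$. Then $X_j$ has weight $1$ and degree $m$, and
\begin{equation}\label{pole}
\Theta X_j\in\HH .
\end{equation}
The rule $b_j^{(s)}\mapsto\partial^sX_j$ is the unique extension of $X$ to a derivation of $\A$ commuting with $\partial$. By uniqueness it commutes with $W$.

The extension is again a derivation of the bracket. Indeed, the expression
\[
E(P,P')=X\{P{}_\lambda P'\}-\{XP{}_\lambda P'\}-\{P{}_\lambda XP'\}
\]
is sesquilinear and satisfies the Leibniz rules. So the matrix differential operator formed by its values on the $u_i$ is obtained from the one formed by its values on the $b_i$ by composing on the two sides with $\mathsf J$ and its transpose. The former operator is zero and $\mathsf J$ is invertible over $\A$, so $E=0$.

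Applying $X$ to $\{b_i{}_\lambda b_j\}=\kappa\delta_{ij}\lambda$, we obtain $\{X_i{}_\lambda b_j\}+\{b_i{}_\lambda X_j\}=0$. At $\lambda=0$ the second term vanishes and the first equals $\kappa\,\partial(\delta X_i/\delta b_j)$. Thus $\delta X_i/\delta b_j$ is a constant. Its degree is $m\ge1$, so it is zero, and Lemma \ref{exact} applies to $X_i$.

Suppose that $m\ge2$. Then $X_i=\partial\xi_i$, and we may take $\xi_i\in\A$ of weight $0$. If $\xi_i$ had a pole of order $q\ge1$ along a root $\alpha$, then $\partial\xi_i$ would have a pole of order $q+1$, because $\partial\alpha$ is not divisible by the prime element $\alpha$ of $\HH$. This contradicts \eqref{pole}. So $\xi_i$ is an element of $\HH$ of weight $0$, that is, a constant. Hence $X_i=0$.

Suppose that $m=1$. Then $X_i$ corresponds to a closed rational $1$-form on $\h$. This form is invariant under dilations, and by \eqref{pole} it has at most simple poles, all along root hyperplanes. Being closed, it is logarithmic with constant residues. Subtracting a linear combination of the forms $d\alpha/\alpha$, we get a regular dilation-invariant form, which must vanish. Therefore
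\[
(X_1,\dots,X_n)=\sum_{\alpha>0}a_\alpha\,\frac{\partial\alpha}{\alpha},\qquad a_\alpha\in\h .
\]
Since $X$ commutes with the reflection $s_\alpha$, the vector $a_\alpha$ is fixed by $s_\alpha$. On the other hand,
\[
X\bigl(\tfrac12(b,b)\bigr)=\sum_{\alpha>0}(a_\alpha,b)\,\frac{\partial\alpha}{\alpha}
\]
has no poles, so $a_\alpha$ is proportional to $\alpha$. Hence all $a_\alpha$ are zero.
\end{proof}

\section{Isomorphisms of Slodowy slices}\label{slices}

Graded Poisson automorphisms of slices enter the equivariant deformation theory of \cite{ACET,AT}. We need to know those which act trivially on $\cc$. As in \cite{LNS}, we use the periods of the symplectic form.

In this section $\phi:S\to S'$ is a $\CC^\times$-equivariant Poisson isomorphism between two Slodowy slices in $\g$ such that $\chi\phi=\chi$.

\begin{proposition}\label{gauge}
There is a unique morphism $u:S\to G$ such that $u(x)x=\phi(x)$ for all $x\in S$.
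\end{proposition}

\begin{proof}
Since $G$ is affine and $S\setminus S^\circ$ has codimension at least $2$, it is enough to prove this over $S^\circ$. Let
\[
\PP=\{(x,g)\in S^\circ\times G: gx=\phi(x)\}.
\]
This is an $I$-torsor over $S^\circ$, and we must show that it has exactly one section.

By Theorem \ref{DG}, a section of $I$ over $S^\circ$ is given by a morphism $\tS^\circ\to T$. This morphism is a constant $t$ by Lemma \ref{top}(i), and $\alpha(t)=1$ for all roots $\alpha$ by Lemma \ref{top}(ii). As $G$ is adjoint, $t=1$. This proves uniqueness.

By Lemma \ref{top}(iii) with $\sigma=1$, the $T$-torsors $\mathcal T$ and $\widetilde\phi^*\mathcal T'$ have the same Chern classes. So by Lemma \ref{top}(i) there is an isomorphism $\widehat\phi:\mathcal T\to\widetilde\phi^*\mathcal T'$. Let $(x,g)\in\PP$ and $(x,\lambda)\in\tS^\circ$. The element $g$ takes the Borel subalgebra determined by $(x,\lambda)$ to the one determined by $(\phi(x),\lambda)$. Hence it also gives an isomorphism between the fibers of the two torsors at $(x,\lambda)$, and this isomorphism differs from $\widehat\phi$ by an element of $T$. We denote this element by $\tau(g,\lambda)$, omitting $x$ from the notation. We obtain a morphism $\tau:\PP\times_\cc\h\to T$ such that
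\begin{equation}\label{tau}
\tau(gz,\lambda)=\tau(g,\lambda)\,j_\lambda(z),\qquad z\in G_x .
\end{equation}

We claim that $\widehat\phi$ can be chosen so that $\tau$ satisfies the conditions of Theorem \ref{DG}. Let $\alpha$ be a simple root, and consider
\[
a_\alpha=\tau(g,s_\alpha\lambda)\cdot s_\alpha(\tau(g,\lambda))^{-1}.
\]
By \eqref{tau} and Theorem \ref{DG}, it does not depend on $g$. So it is a morphism $\tS^\circ\to T$, and hence a constant. For the same reason $\alpha\circ\tau$ descends to a function on $D_\alpha$. On $D_\alpha$ we have $s_\alpha\lambda=\lambda$, so that
\[
a_\alpha=\alpha^\vee(\alpha(\tau(g,\lambda))).
\]
The coroot $\alpha^\vee:\CC^\times\to T$ has finite kernel and $D_\alpha$ is irreducible. Therefore $\alpha\circ\tau$ is constant on $D_\alpha$.

The simple roots form a basis of the character lattice of $T$. So after multiplying $\widehat\phi$ by an element of $T$, we may assume that this constant is $1$ for every simple root. Then all $a_\alpha$ equal $1$, which means that $\tau$ is $W$-equivariant. The condition on $D_\alpha$ for an arbitrary root follows by equivariance. This proves the claim.

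By Theorem \ref{DG}, $\tau$ defines a point $\zeta\in I(\PP)$. Equation \eqref{tau} says that $\zeta(gz)=\zeta(g)z$. Hence the map $g\mapsto g\,\zeta(g)^{-1}$ is constant on the fibers of $\PP\to S^\circ$, and it descends to a section.
\end{proof}

\begin{theorem}\label{slodowy}
The isomorphism $\phi$ is the restriction of an element of $G$ which takes $(e,h,f)$ to $(e',h',f')$.
\end{theorem}

\begin{proof}
Let $u$ be the morphism from Proposition \ref{gauge}. Since $\phi$ is equivariant, the morphism $x\mapsto\gamma'(t)^{-1}u(t\cdot x)\gamma(t)$ has the same property as $u$. By uniqueness,
\begin{equation}\label{equiv}
u(t\cdot x)=\gamma'(t)\,u(x)\,\gamma(t)^{-1}.
\end{equation}
Put $g=u(f)$. The points $f$ and $f'$ are the only fixed points of the two slices, so $gf=\phi(f)=f'$. Taking $x=f$ in \eqref{equiv} gives $gh=h'$. A triple is determined by two of its members, so $ge=e'$. In particular $gS=S'$.

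Now let $u_1=g^{-1}u$. By \eqref{equiv}, the element $\gamma(t)u_1(x)\gamma(t)^{-1}=u_1(t\cdot x)$ tends to $1$ as $t\to0$. Hence $u_1(x)\in N$. Both $x$ and $u_1(x)x=g^{-1}\phi(x)$ belong to $S$. Since the map \eqref{GG} is injective, $u_1(x)=1$.
\end{proof}

\section{Automorphisms of $\W^k(\g,f)$}\label{aut}

\subsection{Automorphisms acting trivially on the slice}

\begin{proposition}\label{kernel}
If $\phi\in\Aut(\W)$ and $\phi_S$ is the identity, then $\phi=1$.
\end{proposition}

\begin{proof}
The differential algebra $\gr\W$ is generated by $\CC[S]$, so $\phi$ acts trivially on it. The Li filtration is finite on each weight space, so $\phi$ is unipotent there. Thus $D=\log\phi$ is a derivation of $\W$ of weight $0$ with $D\W\subset F^1$.

Assume that $D\ne0$, and let $m\ge1$ be the largest integer such that $D\W\subset F^m$. Let $X$ be the derivation of $\gr\W$ given by Lemma \ref{secondary}(iii). Its restriction to $\CC[S]$ is nonzero. By Proposition \ref{hydro} and Theorem \ref{rigid}, $X$ vanishes on $\Z$.

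The $\CC[S]$-module $\gr^m\W$ is free. A basis is formed by the monomials $M$ of degree $m$ in the derivatives of positive order of the coordinates. Write $X|_{\CC[S]}=\sum_MM\xi_M$. Each $\xi_M$ is a derivation of $\CC[S]$ which annihilates $\CC[\cc]$. Its weight is minus the weight of $M$, so it is negative. By Lemma \ref{tangent} all $\xi_M$ vanish, a contradiction.
\end{proof}

\subsection{When the flip occurs}

In this subsection $\g$ has type $B_2$, $G_2$ or $F_4$, and $\sigma$ is the flip.

\begin{proposition}\label{flip1}
If $f$ is not principal, then no automorphism of $\W$ induces the flip.
\end{proposition}

\begin{proof}
Suppose that $\phi$ induces the flip, and apply Lemma \ref{top}(iii) to $\phi_S$. The flip takes every root to a rational multiple of $\sqrt r$ times a root. So if $2\rho$ is the sum of the positive roots, then $\sigma(2\rho)=\sqrt r\,\lambda$, where $\lambda$ is a rational combination of roots. We get
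\[
c(2\rho)=\sqrt r\;\widetilde\phi_S^{\,*}c(\lambda).
\]
The classes $c(2\rho)$ and $\widetilde\phi_S^{\,*}c(\lambda)$ are rational, and $r$ is $2$ or $3$. Hence $c(2\rho)=0$. But $\pm c(2\rho)$ restricts to an ample class on $\mathcal B_f$, which has positive dimension.
\end{proof}

Now let $f$ be principal. Then $S=\cc$, and $\mu$ is the Miura embedding $\W\to\pi$. Choose a square root $s$ of $\kappa$, and rescale the generators of $\pi$ so that $[b_i{}_\lambda b_j]=\delta_{ij}\lambda$. Denote the image of $\W$ by $\W_s$. We identify $\pi$ with $\HH$ by normal ordering.

For a simple root $\alpha$, let $x=\alpha/|\alpha|\in\pi$, and set
\[
L_\alpha=\tfrac12x^2+Q_\alpha(s)\,\partial x,\qquad Q_\alpha(s)=\frac{s}{|\alpha|}-\frac{|\alpha|}{2s}.
\]
This is a Virasoro field with central charge
\begin{equation}\label{calpha}
c_\alpha=1-12Q_\alpha(s)^2=13-6(t+t^{-1}),
\end{equation}
where $t=\kappa$ if $\alpha$ is long and $t=r\kappa$ if $\alpha$ is short. Let $\U_\alpha(s)\subset\pi$ be the subalgebra generated by $L_\alpha$ and $\alpha^\perp\subset\h$. For generic $s$ one has
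\begin{equation}\label{screen}
\W_s=\bigcap_\alpha\U_\alpha(s),
\end{equation}
the intersection being taken over the simple roots, see \cite{FF} and \cite[Section 15.4]{FB}. In each weight, the subspaces $\W_s$ and $\U_\alpha(s)$ have constant dimension and vary algebraically with $s\in\CC^\times$. Therefore $\W_s\subset\U_\alpha(s)$ for all $s\ne0$.

We will show that $c_\alpha$ can be recovered from $\W$. This invariant is analogous to the central invariants of Dubrovin, Liu and Zhang \cite{DLZ}. Let $\Delta_\alpha\in\CC[\cc]$ be the product of all roots of the same length as $\alpha$.

\begin{lemma}\label{wall}
Let $w\in\W$ be a homogeneous element such that $\bar w$ is a nonzero multiple of $\Delta_\alpha$. Then the rational function
\[
8\,\bar w^{\,2}\;\overline{w_{(3)}w}\,\big/\,\bigl(\overline{w_{(1)}w}\bigr)^2
\]
on $\cc$ restricts to the constant $c_\alpha$ on the divisor $\Delta_\alpha=0$.
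\end{lemma}

\begin{proof}
Write an element $v\in\pi$ as
\[
v=v_0+(v_1,\partial b)+(v_2,\partial^2b)+\cdots,
\]
where $v_0$ is a function of $b$ and $v_1,v_2$ are $\h$-valued functions of $b$. The omitted terms have degree at least $3$ or are at least quadratic in the derivatives. Wick's theorem gives the following identities in $R_\pi=\CC[\h]$, where $v_0''$ is the Hessian:
\begin{align*}
\overline{v_{(1)}w}&=(\nabla v_0,\nabla w_0),\\
\overline{v_{(2)}w}&=2(\nabla v_0,w_1)-2(v_1,\nabla w_0),\\
\overline{v_{(3)}w}&=\tfrac12\tr(v_0''w_0'')-6(v_1,w_1)+6(\nabla v_0,w_2)+6(v_2,\nabla w_0).
\end{align*}

Complete $x$ to orthonormal coordinates $(x,y_1,\dots,y_{n-1})$. We have $w_0=\frac12x^2g$, where the polynomial $g$ is not divisible by $x$. Thus $\nabla w_0=0$ on the hyperplane $x=0$. Let us find $w_1$ on this hyperplane.

In the three types under consideration all $W$-invariant polynomials have even degree. So if $v\in\W$ has even weight, then $v_{(2)}w$ has odd weight, and its image in $R_\W$ is zero. Hence $(\nabla v_0,w_1)=0$ on $x=0$ for every invariant polynomial $v_0$. At a generic point of the hyperplane the gradients of the invariants span the hyperplane. So only the $x$-component of $w_1$ can be nonzero there.

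To find this component we use that $w\in\U_\alpha(s)$. Modulo $F^2\pi$, the normally ordered product in $\pi$ agrees with the product in $\HH$. Hence
\[
w\equiv P(L_\alpha,y)+P_0(L_\alpha,y)\,\partial L_\alpha+\sum_jP_j(L_\alpha,y)\,\partial y_j \pmod{F^2\pi}
\]
for some polynomials $P,P_0,P_j$. In particular $w_0=P(\frac12x^2,y)$. On $x=0$, the coefficient of $\partial x$ in this expression is $Q_\alpha(s)$ times the derivative of $P$ in its first argument. This derivative equals $g$ there, so the $x$-component of $w_1$ is $Q_\alpha(s)g$.

We conclude that on $x=0$
\[
\overline{w_{(3)}w}=\tfrac12g^2-6Q_\alpha(s)^2g^2=\tfrac12c_\alpha g^2,
\qquad
\overline{w_{(1)}w}\big/\bar w=2g .
\]
The hyperplane $x=0$ maps onto the divisor $\Delta_\alpha=0$, so the lemma follows.
\end{proof}

\begin{proposition}\label{flip2}
Let $f$ be principal. The flip is induced by an automorphism of $\W$ if and only if $r\kappa^2=1$.
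\end{proposition}

\begin{proof}
Let $\alpha$ be a long simple root and $\beta$ a short one. Suppose that $\phi$ induces the flip. If $w$ satisfies the hypothesis of Lemma \ref{wall} for $\alpha$, then $\phi(w)$ satisfies it for $\beta$. Hence $c_\alpha=c_\beta$. By \eqref{calpha} and since $r\ne1$, this forces $r\kappa^2=1$.

The converse is a case of Feigin--Frenkel duality \cite{FF}, which is known at all non-critical levels \cite{AFO}. We recall the argument. The isometry $\sigma$ acts on $\pi$. For a simple root $\alpha$, let $\alpha^*$ be the simple root proportional to $\sigma\alpha$, and put $s^*=-1/(\sqrt r\,s)$. Then $|\alpha||\alpha^*|=2/\sqrt r$, whence $Q_{\alpha^*}(s^*)=Q_\alpha(s)$. Thus $\sigma\,\U_\alpha(s)=\U_{\alpha^*}(s^*)$. By \eqref{screen} we have $\sigma\W_s=\W_{s^*}$ for generic $s$, and hence for all $s\ne0$ by continuity.

If $r\kappa^2=1$, then $s^*=\pm s$, so that $\W_s$ and $\W_{s^*}$ are two copies of $\W$. We obtain an automorphism of $\W$ which acts on $\cc$ by $\pm\sigma$. The sign is immaterial, since $-1\in W$.
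\end{proof}

\subsection{Classification of automorphisms of $\W^k(\g,f)$}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, let $f\in\g$ be nilpotent, and let $k\ne-h^\vee$.
\begin{enumerate}
\item[(i)] If $f$ is principal, $\g$ has type $B_2$, $G_2$ or $F_4$, and $r(k+h^\vee)^2=1$, then $\Aut(\W^k(\g,f))\cong\ZZ/2$.
\item[(ii)] In all other cases $\Aut(\W^k(\g,f))=A_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\in\Aut(\W)$, and suppose first that $\phi_\cc$ is induced by an element of $\Gamma$. Choose $\theta\in\Aut(\g)$ which acts on $\cc$ by $\phi_\cc$. Then $\theta^{-1}\phi_S$ is an equivariant Poisson isomorphism from $S$ to the Slodowy slice $\theta^{-1}S$, and it commutes with $\chi$. By Theorem \ref{slodowy}, it is the restriction of an element $g\in G$ which takes $(e,h,f)$ to $\theta^{-1}(e,h,f)$. Thus $\theta g\in A_f$, and $\theta g$ acts on $S$ in the same way as $\phi$. By Proposition \ref{kernel}, $\phi=\theta g$.

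By Proposition \ref{isom}, the only other possibility is that $\phi$ induces the flip. By Propositions \ref{flip1} and \ref{flip2}, such $\phi$ exist precisely in case (i). In that case they form one coset of the subgroup $A_f\cong\Gamma$, which is trivial.
\end{proof}

\begin{corollary}
Let $k\ne-h^\vee$. Every automorphism of $\W^k(\g,f)$ fixes the conformal vector. Every derivation of weight zero has the form $a_{(0)}$ with $a$ of weight one.
\end{corollary}

\begin{proof}
The first claim is clear for elements of $A_f$. In case (i) it holds because the conformal vector is the only nonzero Virasoro element in the one-dimensional space of weight two.

A derivation of weight zero exponentiates, so it belongs to the Lie algebra of $A_f$, which is $\g^f\cap\g_0$. The space of weight one is isomorphic to $\g^f\cap\g_0$, and its zero modes induce the natural action of this Lie algebra on $S$. This action is faithful, so the zero modes give all derivations of weight zero.
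\end{proof}

\begin{remark}
In type $G_2$, the levels in Theorem \ref{main}(i) have central charges $194\pm112\sqrt3$. A sign automorphism in this type is also listed in \cite{Ho} for the central charges $-47$ and $-516/13$. At these two values the Virasoro Verma module of highest weight $6$ is reducible, so that null fields appear in the operator products. Theorem \ref{main} shows that the sign change is not an automorphism of the universal algebra at these values.
\end{remark}

\subsection{Feigin--Tipunin algebras}

Let $\g$ be simply laced, with root lattice $Q$, and let $p\ge\max(2,h^\vee-1)$ be an integer. The algebra $\F=\F_p(\g)$ of \cite{FT} is the common kernel of the short screening operators on the lattice vertex algebra of $\sqrt p\,Q$. Sugimoto \cite{Su1,Su2} proved the following statements.

\begin{enumerate}
\item[(F1)] The vertex operator algebra $\F$ is simple. The group $G$ acts on it by automorphisms, with $T$ acting according to the lattice grading.
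\item[(F2)] The fixed subalgebra $\F^G$ is the principal $\W$-algebra $\W$ of level $p-h^\vee$, in its Miura realization.
\item[(F3)] As a module over $G$ and $\W$, one has $\F=\bigoplus_\lambda V_\lambda\otimes M_\lambda$. Here $\lambda$ runs over the dominant elements of $Q$, $V_\lambda$ is the simple $G$-module with highest weight $\lambda$, and $M_\lambda$ is a simple $\W$-module with lowest conformal weight $\frac p2(\lambda,\lambda)+(p-1)(\lambda,\rho)$.
\end{enumerate}

The modules $M_\lambda$ are pairwise non-isomorphic, by (F1) and \cite{DLM}.

\begin{theorem}\label{FT}
One has $\Aut(\F_p(\g))\cong\Aut(\g)$.
\end{theorem}

\begin{proof}
If $\lambda\in Q$ is dominant and nonzero, then $(\lambda,\lambda)\ge2$ and $(\lambda,\rho)\ge h^\vee-1$. So all weights of $M_\lambda$ exceed $h^\vee$. Since $\W$ is generated in weights at most $h^\vee$, it is the subalgebra of $\F$ generated by all vectors of weight at most $h^\vee$. Hence it is stable under $\Aut(\F)$. By Theorem \ref{main}, restriction gives a homomorphism
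\[
\operatorname{res}:\Aut(\F)\to\Aut(\W)=\Gamma .
\]
A diagram automorphism lifts to the lattice vertex algebra, where it permutes the kernels of the screening operators. The lift therefore preserves $\F$, and so $\operatorname{res}$ is surjective.

We show that the kernel of $\operatorname{res}$ is $G$, following the Galois theory of \cite{DM,DLM}. An element $\phi$ of the kernel acts on $V_\lambda\otimes M_\lambda$ by an operator $\phi_\lambda\otimes1$. The operators $\phi_\lambda$ define an automorphism of the forgetful functor on $\Rep G$. Choose nonzero vectors $v\in M_\lambda$ and $v'\in M_{\lambda'}$. Since $\F$ is simple, the map
\[
V_\lambda\otimes V_{\lambda'}\to\F((z)),\qquad a\otimes a'\mapsto Y(a\otimes v,z)(a'\otimes v')
\]
is injective \cite[Lemma 3.1]{DM}. It is $G$-equivariant and intertwines $\phi_\lambda\otimes\phi_{\lambda'}$ with $\phi$. Hence our automorphism of the forgetful functor is compatible with tensor products, and $\phi\in G$ by Tannaka duality.

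Thus $\Aut(\F)$ is an extension of $\Gamma$ by $G$. Its conjugation action on $G$ defines a homomorphism $\Aut(\F)\to\Aut(G)=\Aut(\g)$, which is the identity on $G$. The lift of a diagram automorphism acts on $T$ by that diagram automorphism, so the induced map on $\Gamma$ is the identity as well. Hence this homomorphism is bijective.
\end{proof}

\subsection{Simple quotients}

Every automorphism of $\W^k(\g,f)$ descends to its simple graded quotient $\W_k(\g,f)$. When this quotient is proper, its associated variety is in general smaller than $S$ and may be a point. The metric on $\cc$ is then no longer available, and our argument gives no upper bound for the automorphism group.

\begin{question}
For which non-critical levels $k$ does every automorphism of $\W_k(\g,f)$ lift to $\W^k(\g,f)$?
\end{question}

\end{document}
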